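\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Huno}{\mathcal{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Energetic equivalence of disclination dipoles and dislocations]
{A short proof of the energetic equivalence of wedge disclination dipoles
and edge dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

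\begin{document}

\begin{abstract}
Cesana, De Luca, and Morandotti showed that a finite system of wedge
disclination dipoles and the corresponding system of edge dislocations have the
same energy expansion as the core radius vanishes. We give a short proof of this
theorem. The dipole and dislocation functionals are equal on the admissible Airy
potentials, and completing a square turns their minimization into a least-squares
problem for the Laplacian. One explicit comparison function then yields both the
limit of the minimizers and the expansion of the minima. The proof applies to
every bounded open set and to every core radius larger than the dipole length,
and it gives rates of convergence. We obtain the renormalized energy in closed
form, and we correct two terms of its original expression in the case of several
defects.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

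Volterra \cite{V07} distinguished two kinds of line defects in an elastic body:
\emph{dislocations}, measured by a Burgers vector, and \emph{disclinations},
measured by a Frank angle. Eshelby \cite{Eshelby66} observed that two wedge
disclinations with opposite angles produce, as they approach each other, the
field of an edge dislocation. This field has infinite energy, so the two
descriptions can be compared energetically only after a regularization. In the
\emph{core radius approach} one removes a disk of radius $\ep$ around each
defect and expands the minimal energy as $\ep\to0$. The term of order one is
called the \emph{renormalized energy}.

Such expansions were obtained by Bethuel, Brezis, and H\'elein \cite{BBH} for
vortices and by Cermelli and Leoni \cite{CL} for edge dislocations. Cesana,
De Luca, and Morandotti \cite{CDLM} formulated the problem in terms of the Airy
stress function and proved the energetic counterpart of Eshelby's observation.
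Their model was later related to Volterra's conditions on perforated domains in
\cite{CFM} and discretized in \cite{CFLM}; these works keep $\ep$ fixed. In a
disk, the energies of disclinations and of dipoles without cores are computed
from the explicit Green function in \cite{CGMP,CMS}. We know of no proof of the
equivalence theorem other than the one in \cite{CDLM}. All references to
numbered statements and formulas of \cite{CDLM} are to its arXiv version.

\medskip
\noindent\textbf{Main contributions of this work.}
We give a new proof of the main result of \cite{CDLM}, namely Theorem~4.8 there,
together with Theorems~4.3 and~4.6, on which it rests. Consider $J$ dipoles of
length $h$, centered at points $x^j$ of a bounded open set $\Omega\subset\R^2$
and corresponding to the dislocations $\alpha=\sum_jb^j\delta_{x^j}$. Let $E$ be
the Young modulus and $\nu$ the Poisson ratio. We prove in
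Theorem~\ref{thm:main} that, as $\ep\to0$ and for arbitrary $h\in(0,\ep)$, the
minimizers of the rescaled dipole energy $\I^{\theta_h/h}_{h,\ep}$ converge to
the Airy potential of $\alpha$, and that
\[
\min\I^{\theta_h/h}_{h,\ep}
=-\frac{E}{1-\nu^2}\sum_{j=1}^J\frac{|b^j|^2}{8\pi}|\log\ep|
+\F(\alpha)+O(\ep)\,,
\]
with the same explicit constant $\F(\alpha)$ as for the dislocation energy. In
\cite{CDLM} the boundary of $\Omega$ is regular, the remainder is $o(1)$, and
$\ep=\ep(h)$ is selected by a diagonal argument.

Our statement departs from the original one in the value of the constant.
Proposition~\ref{prop:split} writes $\F(\alpha)$ as the sum of the four terms
used in \cite{CDLM}. For $J=1$ we recover the printed formula exactly. For
$J\ge2$ the printed self and interaction energies must be amended, and
Remark~\ref{rem:correction} shows that the expansion is false without the
amendment.

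\medskip
\noindent\textbf{Outline of the paper and methods.}
Section~\ref{sec:model} introduces the energy and the singular potential
$w_0^\alpha$ of the dislocations. In Section~\ref{sec:dipoles} we observe that
the dipole functional does not depend on $h$. Section~\ref{sec:limits} contains
the limit $\ep\to0$, which is based on the identity
\begin{equation}\label{eq:intro}
\frac{2E}{1-\nu^2}\,\I^\alpha_{0,\ep}(w)
=\int_{\Omega_\ep}|\Delta w-\Delta w_0^\alpha|^2\,\ud x
-\int_{\Omega_\ep}|\Delta w_0^\alpha|^2\,\ud x\,,
\end{equation}
where $\I^\alpha_{0,\ep}$ is the dislocation functional, $w$ is any admissible
potential, and $\Omega_\ep$ is the body without the cores. We write down one
admissible function that makes the first integral $O(\ep^2)$. It is necessarily
close to the minimizer, and testing the equation of $w_0^\alpha$ with it
evaluates the second integral. This replaces the compactness argument of
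\cite{CDLM}, the $\ep$-independent inequalities on perforated domains, the
density theorem, and the estimates of boundary integrals on the cores. We use no
result of \cite{CDLM}. The only tools are the Poincar\'e inequality in the fixed
set $\Omega$, the Riesz representation theorem, and the smoothness of biharmonic
distributions (Weyl's lemma). Appendix~\ref{app:split} serves only to translate
$\F(\alpha)$ into the form used in \cite{CDLM}.

The ingredients have earlier sources. Identity \eqref{eq:intro} is an instance
of the two-energies principle of Prager and Synge \cite{PS}; see \cite{BHL} for
the biharmonic equation. The profile that we insert near each core is the
classical potential of a hollow dislocation \cite{V07,HL}, whose version in a
disk is \cite[Lemma~3.6]{CDLM}. Making a function affine on the cores by cutting
off its Taylor remainder is the device of \cite[Appendix~E]{CDLM}, and gluing
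local profiles to an outer solution is standard in singularly perturbed domains
\cite{MNP}. Writing a renormalized energy through the regular part of a singular
solution follows \cite{BBH}. What we add is the observation that, combined
through \eqref{eq:intro}, these ideas give the whole theorem.

\medskip
\textsc{Notation.}
We write $B_r(x)$ for the open disk and
$A_{r,R}(x)\coloneqq B_R(x)\setminus\overline B_r(x)$ for the annulus. For
$b=(b_1;b_2)$ we set $b^\perp\coloneqq(-b_2;b_1)$. The space $H^2_0(\Omega)$ is
the closure of $C_c^\infty(\Omega)$ in $H^2(\Omega)$. The constants $C$, and
those implied by $O(\cdot)$, may depend on $\Omega$, $\alpha$, $E$, and $\nu$,
but not on $\ep$ or $h$.

\section{The mechanical model}\label{sec:model}

\subsection{The energy of an Airy potential}
Let $\Omega\subset\R^2$ be bounded and open, let $E>0$ and $-1<\nu<\frac12$, and
put $K\coloneqq E/(1-\nu^2)$. In plane strain, the elastic energy of the Airy
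potential $w$ in a set $A$ is
\[
\G(w;A)\coloneqq\frac{1+\nu}{2E}\int_A\big(|\nabla^2w|^2-\nu|\Delta w|^2\big)\,\ud x\,.
\]
On $H^2_0(\Omega)$ we have $\|\nabla^2w\|_{L^2(\Omega)}=\|\Delta w\|_{L^2(\Omega)}$,
by integration by parts. With the Poincar\'e inequality, this gives
\begin{equation}\label{eq:lapl}
\G(w;\Omega)=\frac1{2K}\|\Delta w\|^2_{L^2(\Omega)}\,,\qquad
\|w\|_{H^2(\Omega)}\le C\|\Delta w\|_{L^2(\Omega)}
\qquad\text{for }w\in H^2_0(\Omega)\,.
\end{equation}

\subsection{The potential of a system of edge dislocations}
Fix distinct points $x^1,\dots,x^J\in\Omega$ and vectors
$b^1,\dots,b^J\in\R^2\setminus\{0\}$, and let
$\alpha\coloneqq\sum_jb^j\delta_{x^j}$. We set
\[
p^j\coloneqq-(b^j)^\perp\,,\qquad z^j\coloneqq x-x^j\,,\qquad
\Omega_r\coloneqq\Omega\setminus\bigcup_{j=1}^J\overline B_r(x^j)\,,
\]
and we let $D$ be the smallest of the numbers $\frac12|x^j-x^k|$, $j\ne k$, and
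$\dist(x^j,\partial\Omega)$. We also fix a radial function
$\eta\in C_c^\infty(B_2(0))$ that equals $1$ near $\overline B_1(0)$, and we put
\[
\eta^j_r(x)\coloneqq\eta(z^j/r)\,,\qquad
\chi\coloneqq\sum_{j=1}^J\eta^j_{D/2}\in C_c^\infty(\Omega)\,.
\]
For $w$ smooth near the points $x^j$, define the \emph{load}
\[
\ell(w)\coloneqq\sum_{j=1}^J\langle\nabla w(x^j),p^j\rangle\,.
\]
The distribution $\curl\alpha=\sum_j\langle p^j,\nabla\delta_{x^j}\rangle$ acts
on test functions as $-\ell$. The equilibrium problem for $\alpha$ is
\begin{equation}\label{eq:limit}
\begin{cases}
\displaystyle\frac1K\Delta^2w=\curl\alpha
=-\sum_{j=1}^J|b^j|\,\partial_{(b^j)^\perp/|b^j|}\delta_{x^j}&\text{in }\Omega\,,\\[2mm]
w=\partial_nw=0&\text{on }\partial\Omega\,.
\end{cases}
\end{equation}
The equation is meant in the sense of distributions. The boundary condition
means that $(1-\chi)w\in H^2_0(\Omega)$, which is the usual condition on traces
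when $\partial\Omega$ is regular.

The function $\Phi(x)\coloneqq\frac1{8\pi}|x|^2(\log|x|-\frac12)$ satisfies
$\Delta^2\Phi=\delta_0$. Hence the functions
\[
S^j(x)\coloneqq K\langle p^j,\nabla\Phi(z^j)\rangle
=\frac K{4\pi}\langle p^j,z^j\rangle\log|z^j|\,,\qquad S\coloneqq\sum_{j=1}^JS^j
\]
belong to $W^{2,1}_\loc(\R^2)$, and $\Delta^2S=K\curl\alpha$ in $\R^2$.

\begin{lemma}\label{lem:w0}
Problem \eqref{eq:limit} has a unique solution $w_0^\alpha$. It has the form
$w_0^\alpha=S+u$, with $u\in H^2(\Omega)\cap C^\infty(\Omega)$ biharmonic. If
$w\in H^2_0(\Omega)$ is smooth near the points $x^j$, then
\begin{equation}\label{eq:test}
\int_\Omega\Delta w_0^\alpha\,\Delta w\,\ud x=-K\ell(w)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lapl} and the Riesz theorem, there is a biharmonic function $u$ in
$-(1-\chi)S+H^2_0(\Omega)$. It is smooth in $\Omega$ by Weyl's lemma, and $S+u$
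solves \eqref{eq:limit}. The difference $d$ of two solutions is biharmonic,
hence smooth. Thus $d=\chi d+(1-\chi)d\in H^2_0(\Omega)$, and testing
$\Delta^2d=0$ with $d$ gives $d=0$.

For $w\in C_c^\infty(\Omega)$, formula \eqref{eq:test} is the equation in
\eqref{eq:limit}. In general, after subtracting the test function
$\sum_j\eta^j_rw$ with $r$ small, we may assume that $w$ vanishes near the
points $x^j$. Then $w$ is the $H^2$ limit of test functions that vanish in a
fixed neighborhood of these points. Outside that neighborhood
$\Delta w_0^\alpha$ is in $L^2$, so \eqref{eq:test} passes to the limit.
\end{proof}

\section{Dipoles of disclinations}\label{sec:dipoles}

Let $e^j\coloneqq p^j/|b^j|$. The system of dipoles of length $h$ associated
with $\alpha$ is
\[
\theta_h\coloneqq\sum_{j=1}^J|b^j|
\big(\delta_{x^j+\frac h2e^j}-\delta_{x^j-\frac h2e^j}\big)\,.
\]
For $0<h<\ep<D$, the admissible potentials of \cite{CDLM} form the space
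\[
\Bb_\ep\coloneqq\{w\in H^2_0(\Omega):
w\text{ is affine in }B_\ep(x^j)\text{ for }j=1,\dots,J\}\,.
\]
The rescaled dipole functional and the dislocation functional are defined on
$\Bb_\ep$ by
\begin{align*}
\I^{\theta_h/h}_{h,\ep}(w)&\coloneqq\G(w;\Omega)
+\sum_{j=1}^J\frac{|b^j|}{2\pi(\ep-h)}\int_{\partial B_{\ep-h}(x^j)}
\frac{w(x+\frac h2e^j)-w(x-\frac h2e^j)}{h}\,\ud\Huno(x)\,,\\
\I^\alpha_{0,\ep}(w)&\coloneqq\G(w;\Omega)
+\sum_{j=1}^J\frac1{2\pi\ep}\int_{\partial B_\ep(x^j)}
\langle\nabla w,p^j\rangle\,\ud\Huno\,.
\end{align*}

\begin{lemma}\label{lem:same}
For $0<h<\ep<D$ and $w\in\Bb_\ep$ we have
\begin{equation}\label{eq:same}
\I^{\theta_h/h}_{h,\ep}(w)=\I^\alpha_{0,\ep}(w)
=\frac1{2K}\int_{\Omega_\ep}|\Delta w|^2\,\ud x+\ell(w)\,.
\end{equation}
This functional has a unique minimizer $w_\ep^\alpha$ in $\Bb_\ep$.
\end{lemma}

\begin{proof}
If $x\in\partial B_{\ep-h}(x^j)$, then $x\pm\frac h2e^j\in B_\ep(x^j)$, where
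$w$ is affine. So the difference quotient equals
$\langle\nabla w(x^j),e^j\rangle$. Moreover $\nabla w=\nabla w(x^j)$ on
$\partial B_\ep(x^j)$ and $\Delta w=0$ in $B_\ep(x^j)$. Now \eqref{eq:same}
follows from \eqref{eq:lapl}. The space $\Bb_\ep$ is closed in $H^2_0(\Omega)$,
and $\ell$ is continuous on it because $\nabla w(x^j)$ is the mean of $\nabla w$
over $B_\ep(x^j)$. The Riesz theorem gives the minimizer.
\end{proof}

\section{Limits for dislocations and dipoles}\label{sec:limits}

By Lemma~\ref{lem:w0}, the regular part $u^j\coloneqq w_0^\alpha-S^j$ is smooth
in $B_D(x^j)$. We define
\begin{equation}\label{eq:F}
\F(\alpha)\coloneqq\sum_{j=1}^J\Big(\frac{K|b^j|^2}{16\pi}
+\frac12\langle\nabla u^j(x^j),p^j\rangle\Big)\,.
\end{equation}

\begin{theorem}\label{thm:disl}
For $0<r<D$ and $0<\ep<r/4$ we have
\begin{align}
\|w_\ep^\alpha-w_0^\alpha\|_{H^2(\Omega_r)}&\le C(r)\,\ep\,,\label{eq:conv}\\
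\I^\alpha_{0,\ep}(w_\ep^\alpha)
&=\sum_{j=1}^J\frac{K|b^j|^2}{8\pi}\log\ep+\F(\alpha)+O(\ep)\,.\label{eq:exp}
\end{align}
\end{theorem}

We deduce the theorem from the existence of the following comparison function.

\begin{proposition}\label{prop:v}
For $0<\ep<D/4$ there is $v_\ep\in\Bb_\ep$ such that
\begin{itemize}
\item[(i)] $|\Delta v_\ep-\Delta w_0^\alpha|$ is at most $C$ in the annuli
$A_{\ep,2\ep}(x^j)$ and at most $C\ep^2$ in $\Omega_{2\ep}$;
\item[(ii)] $\|v_\ep-w_0^\alpha\|_{H^2(\Omega_r)}\le C(r)\,\ep^2$ for $r\ge2\ep$;
\item[(iii)] $\frac12\ell(v_\ep)=\sum_j\frac{K|b^j|^2}{8\pi}\log\ep+\F(\alpha)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:disl}]
Let $g\coloneqq\Delta w_0^\alpha$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$
the scalar product and the norm of $L^2(\Omega_\ep)$. If $w\in\Bb_\ep$, then
$\Delta w=0$ in the cores, so \eqref{eq:test} reads $K\ell(w)=-(g,\Delta w)$.
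Inserting this in \eqref{eq:same} we get
\begin{equation}\label{eq:square}
2K\,\I^\alpha_{0,\ep}(w)=\|\Delta w-g\|^2-\|g\|^2
\qquad\text{for every }w\in\Bb_\ep\,.
\end{equation}
The minimality of $w_\ep^\alpha$ and (i) therefore give
\begin{equation}\label{eq:close}
\|\Delta w_\ep^\alpha-g\|\le\|\Delta v_\ep-g\|\le C\ep\,.
\end{equation}
By \eqref{eq:lapl} and the triangle inequality,
\[
\|w_\ep^\alpha-v_\ep\|_{H^2(\Omega)}
\le C\|\Delta w_\ep^\alpha-\Delta v_\ep\|\le C\ep\,,
\]
and \eqref{eq:conv} follows from (ii).

Next, by \eqref{eq:square}, \eqref{eq:close}, and the equality
$K\ell(v_\ep)=-(g,\Delta v_\ep)$,
\begin{equation}\label{eq:value}
2K\,\I^\alpha_{0,\ep}(w_\ep^\alpha)=-\|g\|^2+O(\ep^2)
=K\ell(v_\ep)+(g,\Delta v_\ep-g)+O(\ep^2)\,.
\end{equation}
We have $g\in L^1(\Omega)$, and $|g|\le C/\ep$ in the annuli
$A_{\ep,2\ep}(x^j)$, whose area is $3\pi\ep^2$. Thus
$(g,\Delta v_\ep-g)=O(\ep)$ by (i), and \eqref{eq:exp} follows from (iii).
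\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:v}]
Let $T^j$ be the first-order Taylor polynomial of $u^j$ at $x^j$, and let
\[
P^j(x)\coloneqq\frac K{8\pi}\frac{\langle p^j,z^j\rangle}{|z^j|^2}\,,
\]
which is harmonic away from $x^j$. We define
\[
v_\ep\coloneqq
\begin{cases}
\displaystyle w_0^\alpha
+\sum_{j=1}^J\Big(\ep^2\eta^j_{D/2}P^j-\eta^j_\ep\,(u^j-T^j)\Big)
&\text{in }\Omega_\ep\,,\\[4mm]
\displaystyle T^j+\frac K{4\pi}\Big(\log\ep+\frac12\Big)\langle p^j,z^j\rangle
&\text{in }\overline B_\ep(x^j)\,.
\end{cases}
\]
Just outside $\partial B_\ep(x^j)$, the two cut-offs with index $j$ equal $1$
and all the others vanish. Since $w_0^\alpha=S^j+u^j$, the first line reduces
there to
\[
T^j+\frac K{4\pi}\Big(\log\rho+\frac{\ep^2}{2\rho^2}\Big)\langle p^j,z^j\rangle\,,
\qquad\rho\coloneqq|z^j|\,.
\]
At $\rho=\ep$ the bracket has value $\log\ep+\frac12$ and derivative zero. So
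$v_\ep$ is piecewise smooth and of class $C^1$ in $\Omega$. It is affine in the
cores and equals $w_0^\alpha$ outside a compact subset of $\Omega$. Hence
$v_\ep\in\Bb_\ep$.

The function $\Delta(\eta^j_{D/2}P^j)$ vanishes for $0<|z^j|<D/2$, so it is
bounded in $\Omega_\ep$ uniformly in $\ep$. The function $\eta^j_\ep(u^j-T^j)$
is supported in $B_{2\ep}(x^j)$, where
\[
|\nabla^m\eta^j_\ep|\le C\ep^{-m}\,,\qquad
|\nabla^m(u^j-T^j)|\le C\ep^{2-m}\qquad(m=0,1,2)\,,
\]
so its Laplacian is uniformly bounded too. This proves (i). In $\Omega_{2\ep}$
we have $v_\ep-w_0^\alpha=\ep^2\sum_j\eta^j_{D/2}P^j$, which proves (ii).
Finally,
\[
\nabla v_\ep(x^j)=\nabla u^j(x^j)+\frac K{4\pi}\Big(\log\ep+\frac12\Big)p^j
\]
and $|p^j|=|b^j|$, which proves (iii).
\end{proof}

\begin{remark}\label{rem:rate}
The remainder in \eqref{eq:exp} is in fact $O(\ep^2)$. In $A_{\ep,2\ep}(x^j)$ we
have $g=\Delta S^j+O(1)$, and $\Delta S^j$ is odd in $z^j$. In the same annulus
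$\Delta v_\ep-g=-\Delta(\eta^j_\ep Q^j)+O(\ep)$, where $Q^j$ is the quadratic
Taylor term of $u^j$, and $\Delta(\eta^j_\ep Q^j)$ is even and uniformly
bounded. The product $g\,(\Delta v_\ep-g)$ is therefore an odd function plus
$O(1)$, so the scalar product in \eqref{eq:value} is $O(\ep^2)$.
\end{remark}

\begin{remark}\label{rem:closed}
Substituting $u^j=u+\sum_{k\ne j}S^k$ in \eqref{eq:F} and writing
$d^{jk}\coloneqq x^j-x^k$, we find
\[
\F(\alpha)=\sum_{j=1}^J\frac{K|b^j|^2}{16\pi}
+\frac K{4\pi}\sum_{j<k}\bigg(\langle b^j,b^k\rangle\log|d^{jk}|
+\frac{\langle p^j,d^{jk}\rangle\langle p^k,d^{jk}\rangle}{|d^{jk}|^2}\bigg)
+\frac12\ell(u)\,.
\]
By minimality, the stored energy $\G(w_\ep^\alpha;\Omega)$ equals
$-\I^\alpha_{0,\ep}(w_\ep^\alpha)$. Accordingly, the middle term is the negative
of the classical interaction energy of parallel edge dislocations \cite{HL}. The
last term accounts for the boundary.
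\end{remark}

We now express $\F(\alpha)$ through the quantities used in
\cite[Theorem~4.6]{CDLM}. Suppose that $\partial\Omega$ is Lipschitz, and take
$R$ such that $\overline\Omega\subset B_R(x^j)$ for all $j$. Let
\[
W^j\coloneqq\frac K{8\pi}\Big(1-\frac{|z^j|^2}{R^2}+2\log\frac{|z^j|}R\Big)
\langle p^j,z^j\rangle\,,\qquad W\coloneqq\sum_{j=1}^JW^j\,.
\]
For a bounded Lipschitz set $A$ with outer normal $n$, put
\[
\beta_A(U,v)\coloneqq\frac{1+\nu}E\int_{\partial A}
\Big(-(1-\nu)(\partial_n\Delta U)\,v+\langle\nabla^2U\,n,\nabla v\rangle
-\nu\,\Delta U\,\partial_nv\Big)\,\ud\Huno\,.
\]

\begin{proposition}\label{prop:split}
If $\partial\Omega$ is Lipschitz, then $\F(\alpha)=F(\alpha)+f(D,R;\alpha)$,
where $F=F^{\mathrm{self}}+F^{\mathrm{int}}+F^{\mathrm{elastic}}$ and
\begin{align*}
F^{\mathrm{self}}(\alpha)&\coloneqq\sum_{j=1}^J
\Big(\G\big(W^j;\Omega\setminus\overline B_D(x^j)\big)
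+\frac{K|b^j|^2}{8\pi}\log D\Big)\,,\\
F^{\mathrm{int}}(\alpha)&\coloneqq\frac12\sum_{j=1}^J\sum_{k\ne j}
\Big(\beta_\Omega(W^j,W^k)+\langle\nabla W^k(x^j),p^j\rangle\Big)\,,\\
F^{\mathrm{elastic}}(\alpha)&\coloneqq
\min\big\{\G(v;\Omega)+\beta_\Omega(W,v):v\in-(1-\chi)W+H^2_0(\Omega)\big\}\,,\\
f(D,R;\alpha)&\coloneqq\sum_{j=1}^J\frac{K|b^j|^2}{8\pi}
\bigg(1-2\log R+\frac{3-4\nu}{4(1-\nu)}\Big(1-\frac{D^2}{R^2}\Big)^2\bigg)\,.
\end{align*}
\end{proposition}

The proof is a computation with Green's formula in which $\ep$ does not appear.
It is given in Appendix~\ref{app:split}.

\begin{remark}\label{rem:correction}
The terms $F^{\mathrm{elastic}}$ and $f$ are those of \cite[Theorem~4.6]{CDLM},
the latter after simplification. The self energy printed there has $\Omega_D$ in
place of $\Omega\setminus\overline B_D(x^j)$, and the printed interaction energy
is $\sum_j\sum_{k\ne j}\beta_\Omega(W^j,W^k)$. For $J=1$ the two versions
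coincide. For $J\ge2$, the constant $\F(\alpha)$ minus the printed constant
equals
\[
\sum_{j=1}^J\sum_{k\ne j}\G\big(W^j;B_D(x^k)\big)
+\frac12\sum_{j=1}^J\sum_{k\ne j}
\Big(\langle\nabla W^k(x^j),p^j\rangle-\beta_\Omega(W^j,W^k)\Big)\,.
\]
The first sum is strictly positive, since $W^j$ is not affine in any disk, and
it does not depend on the signs of the Burgers vectors. Each term of the second
sum is bilinear in $(b^j,b^k)$, so this sum averages to zero over the $2^J$
choices $\pm b^1,\dots,\pm b^J$. Hence, for any positions of the defects, the
printed constant is incorrect for at least one choice of signs.

The discrepancy comes from two steps in the proof of \cite[Theorem~4.6]{CDLM}.
The annuli around $x^k$, $k\ne j$, are left out of the energy of the $j$-th
potential, and the mixed terms in the energy of the sum of the potentials are
counted twice.
\end{remark}

The equivalence theorem follows.

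\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be bounded and open, and let $\alpha$ and $\theta_h$ be
as above. Then $\theta_h/h\to-\curl\alpha$ in the sense of distributions as
$h\to0$. Let $\ep(h)$ be any function such that $h<\ep(h)$ and $\ep(h)\to0$ as
$h\to0$. For small $h$, the functional $\I^{\theta_h/h}_{h,\ep(h)}$ has a unique
minimizer $w_h$ in $\Bb_{\ep(h)}$. As $h\to0$, we have $w_h\to w_0^\alpha$
strongly in $H^2(\Omega_r)$ for every $r>0$, hence in
$H^2_\loc(\Omega\setminus\{x^1,\dots,x^J\})$, and
\[
\I^{\theta_h/h}_{h,\ep(h)}(w_h)
=-\frac E{1-\nu^2}\sum_{j=1}^J\frac{|b^j|^2}{8\pi}|\log\ep(h)|
+\F(\alpha)+O(\ep(h))\,.
\]
If $\partial\Omega$ is Lipschitz, then $\F(\alpha)=F(\alpha)+f(D,R;\alpha)$ as
in Proposition~\ref{prop:split}.
\end{theorem}

\begin{proof}
For every test function $\varphi$ we have
$\langle\theta_h/h,\varphi\rangle\to\ell(\varphi)=-\langle\curl\alpha,\varphi\rangle$.
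By Lemma~\ref{lem:same}, $w_h=w^\alpha_{\ep(h)}$ and the two functionals have the
same minimum. The remaining claims are Theorem~\ref{thm:disl} and
Proposition~\ref{prop:split}.
\end{proof}

In \cite[Theorem~4.8]{CDLM} the first assertion is written as
$\theta_h\overset{*}{\rightharpoonup}\alpha$. Since $\theta_h$ is scalar and
$\alpha$ is vector valued, we have stated it in the form above.

\appendix
\section{Proof of Proposition~\ref{prop:split}}\label{app:split}

Let $a_A$ be the symmetric bilinear form with $a_A(v,v)=2\G(v;A)$, and write
$a\coloneqq a_\Omega$ and $\beta\coloneqq\beta_\Omega$. If $A$ is a bounded
Lipschitz set, $U$ is biharmonic near $\overline A$, and $v\in H^2(A)$, two
integrations by parts give
\begin{equation}\label{eq:green}
a_A(U,v)=\beta_A(U,v)\,.
\end{equation}
Since $W^j-S^j$ is a cubic polynomial, $\Delta^2W=K\curl\alpha$. Therefore
\begin{equation}\label{eq:green2}
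a(W,v)=\beta(W,v)-\ell(v)\qquad\text{for }v\in H^2(\Omega)\cap C^\infty(\Omega)\,.
\end{equation}
Indeed, for the test function $\chi v$ this is the equation of $W$, and for
$(1-\chi)v$ it is \eqref{eq:green} in $\Omega_{D/4}$.

\smallskip
\emph{The elastic term.}
The function $\widetilde w\coloneqq w_0^\alpha-W$ is biharmonic in $\Omega$ and
belongs to the class $-(1-\chi)W+H^2_0(\Omega)$. Hence $a(\widetilde w,v)=0$ for
$v\in H^2_0(\Omega)$, so $\widetilde w$ minimizes $\G(\cdot;\Omega)$ in that
class. On the same class $\beta(W,\cdot)$ is constant and equal to
$-\beta(W,W)$. Thus
\[
F^{\mathrm{elastic}}(\alpha)=\G(\widetilde w;\Omega)-\beta(W,W)\,.
\]
As $\widetilde w$ is smooth, $a(\widetilde w,v)=0$ also for compactly supported
$v\in W^{2,1}(\Omega)$. Splitting
$w_0^\alpha=\chi w_0^\alpha+(1-\chi)w_0^\alpha$, we get
$a(\widetilde w,w_0^\alpha)=0$. By \eqref{eq:green2},
\[
2\G(\widetilde w;\Omega)=-a(W,\widetilde w)=\ell(\widetilde w)+\beta(W,W)\,,
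\]
so that
$\frac12\ell(\widetilde w)=F^{\mathrm{elastic}}(\alpha)+\frac12\beta(W,W)$. Now
$u^j=(W^j-S^j)+\sum_{k\ne j}W^k+\widetilde w$ and
$\nabla(W^j-S^j)(x^j)=\frac K{8\pi}(1-2\log R)p^j$. Therefore \eqref{eq:F}
becomes
\begin{equation}\label{eq:almost}
\F(\alpha)=F^{\mathrm{int}}(\alpha)+F^{\mathrm{elastic}}(\alpha)
+\sum_{j=1}^J\Big(\frac{K|b^j|^2}{8\pi}(1-\log R)+\frac12\beta(W^j,W^j)\Big)\,.
\end{equation}

\smallskip
\emph{The self term.}
Both $W^j$ and $\nabla W^j$ vanish on $\partial B_R(x^j)$. Applying
\eqref{eq:green} in $B_R(x^j)\setminus\overline\Omega$, we obtain
\begin{equation}\label{eq:self}
\frac12\beta(W^j,W^j)=-\G\big(W^j;B_R(x^j)\setminus\overline\Omega\big)
=\G\big(W^j;\Omega\setminus\overline B_D(x^j)\big)-\G\big(W^j;A_{D,R}(x^j)\big)\,.
\end{equation}
Take polar coordinates $(\rho,\vartheta)$ centered at $x^j$, with $\vartheta$
measured from $p^j$. In the polar frame, $\nabla^2W^j=\frac{K|b^j|}{4\pi}M$ with
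\[
M=\begin{pmatrix}
\big(\frac1\rho-\frac{3\rho}{R^2}\big)\cos\vartheta&
-\big(\frac1\rho-\frac\rho{R^2}\big)\sin\vartheta\\[1mm]
-\big(\frac1\rho-\frac\rho{R^2}\big)\sin\vartheta&
\big(\frac1\rho-\frac\rho{R^2}\big)\cos\vartheta
\end{pmatrix}.
\]
Setting $q\coloneqq(1-D^2/R^2)^2$, we compute
\[
\int_{A_{D,R}(x^j)}(\operatorname{tr}M)^2\,\ud x=4\pi\Big(\log\frac RD-q\Big)\,,
\qquad
\int_{A_{D,R}(x^j)}\det M\,\ud x=-\frac\pi2\,q\,.
\]
The density of $\G(w;\cdot)$ is
$\frac1{2K}\big(|\Delta w|^2-\frac2{1-\nu}\det\nabla^2w\big)$, so
\[
\G\big(W^j;A_{D,R}(x^j)\big)
=\frac{K|b^j|^2}{8\pi}\Big(\log\frac RD-\frac{3-4\nu}{4(1-\nu)}\,q\Big)\,.
\]
Together with \eqref{eq:self}, this shows that the sum in \eqref{eq:almost}
equals $F^{\mathrm{self}}(\alpha)+f(D,R;\alpha)$. \qed

\end{document}
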